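\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[textwidth=160mm,textheight=239mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
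\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mult}{\mathsf m}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}

\title{Hamiltonian unfoldings and Poisson rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when classical transport in a smooth affine Poisson family
survives every deformation quantisation. Over a connected complex base of
positive dimension, a Hamiltonian unfolding lifts to all relative star
products if and only if the Poisson structure is formally rigid over the
base. The first order at which some product obstructs the lift is the first
order at which the Poisson structure admits a nontrivial formal deformation.
Corr\^ea and Noja had settled the case of duals of reductive Lie algebra
bundles. For an arbitrary Lie algebra bundle we also prove that every
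unfolding lifts to the Poincar\'e--Birkhoff--Witt product. Two examples show
that rigidity over the base can be replaced neither by rigidity of the fibres
nor by the vanishing of the second Poisson cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mechanical system with external parameters gives a family of Poisson
algebras, and a Poisson connection carries observables from one member of the
family to the next. Suppose that its curvature is generated by a chosen,
covariantly closed two-form of observables. The connection and the two-form
then constitute a \emph{Hamiltonian unfolding}, in the terminology of
Corr\^ea and Noja~\cite{CN}. A lift of the unfolding to a star product is a
connection by derivations of that product, together with covariantly closed
quantum Hamiltonians for its curvature. A family usually has many inequivalent
star products. For which families does the transport survive all of them?

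\medskip

The main theorem of~\cite{CN} answers this question for the dual of a
reductive Lie algebra bundle over a smooth connected affine complex variety of
positive dimension. Every unfolding lifts to the Poincar\'e--Birkhoff--Witt
(PBW) product, and it lifts to all star products exactly when the fibre has a
centre of dimension at most one \cite[Theorem~3.9]{CN}. The proof splits off
the enveloping algebra of the semisimple summand by means of Whitehead's
lemmas. For other families, \cite{CN} provides obstruction classes and a
sufficient condition, namely the vanishing of the group in which they lie.

An example without any central observables indicates what should replace the
centre. On the torus with coordinates $u,v$ and bracket $\{u,v\}=uv$, let a
parameter $t$ enter the exponential star product through
\[
 u\star v=e^{\hbar+\hbar^2t}\,v\star u .
\]
Suppose that $D$ is a derivation with $D(t)=1$, and write $D(u)=a\star u$ and
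$D(v)=b\star v$. Differentiating the relation gives
\[
 (a-v\star a\star v^{-1})-(b-u\star b\star u^{-1})=\hbar^2 .
\]
This is impossible, because the constant Laurent coefficient of the left side
is zero. Here the bracket can be deformed, and the size of the deformation has
been made to vary along the base.

\medskip

We prove that this is the only source of failure. Consider any smooth affine
Poisson family over a smooth connected affine complex variety of positive
dimension. A Hamiltonian unfolding lifts to every star product if and only if
the Poisson structure is \emph{rigid over the base}, meaning that all its
relative formal deformations are trivial (Theorem~\ref{thm:main}). In
particular, the answer is the same for all unfoldings of the family. The
theorem is also exact at finite order. If $\nu$ is the least order at which a
nontrivial deformation can begin, every unfolding lifts to every product
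through order $\nu-1$, and there is one product to which no unfolding lifts
through order $\nu$.

For Lie algebra bundles we drop reductivity from both assertions of
\cite[Theorem~3.9]{CN}. Every unfolding on the dual of any Lie algebra bundle
lifts to the PBW product (Theorem~\ref{thm:pbw}). It lifts to all products
when the linear Poisson structure of the fibre is rigid, and the converse
holds as soon as the bundle is trivial on some nonempty Zariski open set
(Theorem~\ref{thm:lie}). The reductive threshold follows as a special case.

One might hope for a criterion involving only the fibres, or only the second
Poisson cohomology. Neither exists in general. We give a family with rigid
fibres on which some product admits no lift. We also give a family with
isomorphic, nonrigid fibres and nonzero second cohomology on which monodromy
forces every product to admit a lift. The second family is not linear. We
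leave open whether monodromy can have the same effect on a Lie algebra bundle.

\medskip

The sufficiency of rigidity rests on one star product to which all unfoldings
lift, and its construction uses established methods. Kontsevich described
families of algebras with connection and curving by a Maurer--Cartan equation
\cite[Appendix~A.2]{KonAlg}. \v Severa applied the formality theorem to this
equation for smooth product families whose connection is a formal perturbation
of the trivial one~\cite{Severa}. The passage from formal discs to a variety
follows \cite{Kon,CFT,Dolgushev,Yekutieli}, and relative formality is an
instance of formality for Lie algebroids~\cite{Calaque,CVdB}. We give the
construction because we need it to carry an unfolding. The necessity of
rigidity develops a device from~\cite{CN}, where a deformation is made to
vanish at one point of the base. It is also related to the theorem of
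Andersen, Masulli and Sch\"atz~\cite{AMS} that a smooth family of star products
on a fixed symplectic manifold has a compatible connection exactly when its
characteristic class is locally constant.

\medskip
\noindent
Section~\ref{sec:setting} recalls the lifting problem and defines the orders
of deformation. Section~\ref{sec:product} constructs the product to which all
unfoldings lift, and Section~\ref{sec:criterion} proves the rigidity
criterion. We treat Lie algebra bundles in Section~\ref{sec:lie} and give the
two examples in Section~\ref{sec:examples}.

\section{Unfoldings, lifts and rigidity}\label{sec:setting}

The criterion compares a quantum problem with a classical one.
Subsection~\ref{sec:lifting} states the first, following
\cite[Section~2]{CN}, and Subsection~\ref{sec:orders} states the second.

\subsection{The lifting problem}\label{sec:lifting}

We work over $\CC$. Let $S=\Spec R$ be a smooth connected affine variety, put
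$T=\Der R$, and let $A$ be a smooth faithfully flat $R$-algebra. Fix a Poisson
bivector $\pi\in\wedge^2_A\Der_RA$, with bracket $\{-,-\}$ and Hamiltonian
fields $X_f=\{f,-\}$. The cohomology of $d_\pi=[\pi,-]$ on
$\wedge_A^\bullet\Der_RA$ is denoted by $H^\bullet_\pi(A/R)$. It is an
$R$-module of at most countable dimension over $\CC$.

A derivation $Y$ of $A$ \emph{lies over} $\xi\in T$ if $Y|_R=\xi$. If $Y$ also
preserves $\pi$, its Lie derivative $\cL_Y$ induces an additive map $L$ on
$H^\bullet_\pi(A/R)$ with
\begin{equation}\label{eq:leibniz}
 L(rw)=\xi(r)w+rL(w)\qquad(r\in R).
\end{equation}

\begin{definition}[Hamiltonian unfolding]
A \emph{Poisson connection} is an $R$-linear assignment $\xi\mapsto H_\xi$ of
derivations over $\xi$ that preserve $\pi$. Write
$F_H(\xi,\eta)=[H_\xi,H_\eta]-H_{[\xi,\eta]}$ for its curvature and $d_H$ for
its covariant exterior derivative. A \emph{Hamiltonian unfolding} is a Poisson
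connection with a \emph{curving} $C\in\Omega^2_R\otimes_RA$ such that
\begin{equation}\label{eq:classical}
 F_H=X_C,\qquad d_HC=0.
\end{equation}
\end{definition}

By a \emph{star product} we always mean an associative product
$a\star b=ab+\sum_{n\ge1}\hbar^nB_n(a,b)$ on $A[[\hbar]]$ with unit $1$, whose
coefficients are $R$-bilinear bidifferential operators with
$B_1(a,b)-B_1(b,a)=\{a,b\}$. Put $\mu(a,b)=[a,b]_\star/\hbar$ and
$I_a=\mu(a,-)$. An \emph{equivalence} of star products is a unital isomorphism
$\mathrm{id}+O(\hbar)$ whose coefficients are $R$-linear differential
operators. An \emph{operator over $\xi$} is a $\CC[[\hbar]]$-linear
endomorphism $D$ of $A[[\hbar]]$ with $D(1)=0$ and $D(ra)=\xi(r)a+rD(a)$ for
$r\in R$.

\begin{definition}[Lifts]
A \emph{lift} of $(H,C)$ to $\star$ consists of operators $D_\xi$ over $\xi$,
depending $R$-linearly on $\xi$, and a form
$C_\hbar\in\Omega^2_R\otimes_RA[[\hbar]]$. They must reduce to $H$ and $C$
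modulo $\hbar$ and satisfy
\begin{equation}\label{eq:quantum}
 D_\xi(a\star b)=D_\xi a\star b+a\star D_\xi b,\qquad
 F_D=I_{C_\hbar},\qquad d_DC_\hbar=0.
\end{equation}
For a \emph{lift through order $n$} we require the first equation modulo
$\hbar^{n+2}$ and the other two modulo $\hbar^{n+1}$.
\end{definition}

These are the full and partial lifts of~\cite{CN}. The coefficients of $D-H$
constrained by the Leibniz rule are automatically differential operators
\cite[Section~2.3]{CN}. Any unital $R[[\hbar]]$-linear isomorphism of products
that is the identity modulo $\hbar$ transports lifts by conjugation. A
one-form $b$ with values in $\hbar A[[\hbar]]$ also turns one lift into
another, by the \emph{change of splitting}
\begin{equation}\label{eq:splitting}
 D_\xi\mapsto D_\xi+I_{b(\xi)},\qquad
 C_\hbar(\xi,\eta)\mapsto
 C_\hbar(\xi,\eta)+(d_Db)(\xi,\eta)+\mu(b(\xi),b(\eta)).
\end{equation}

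\subsection{Orders of deformation}\label{sec:orders}

A \emph{deformation} of $\pi$ is a Poisson bivector
$\pi_\hbar\in(\wedge^2_A\Der_RA)[[\hbar]]$ reducing to $\pi$. Two deformations
are \emph{equivalent} if they are related by $\exp\cL_V$ with
$V\in\hbar(\Der_RA)[[\hbar]]$. The first nonzero coefficient of
$\pi_\hbar-\pi$ is a $d_\pi$-cocycle.

\begin{definition}[Rigidity over the base]
The bivector $\pi$ is \emph{rigid over $R$} if every deformation is equivalent
to $\pi$. Let $\Sigma(\pi)$ be the set of integers $m\ge1$ for which there is a
deformation
\begin{equation}\label{eq:leading}
 \pi_\hbar=\pi+\hbar^m\beta+O(\hbar^{m+1}),\qquad
 0\ne[\beta]\in H^2_\pi(A/R).
\end{equation}
Put $\nu(\pi)=\min\Sigma(\pi)$, with $\nu(\pi)=\infty$ if $\Sigma(\pi)$ is
empty.
\end{definition}

\begin{lemma}[Rigidity and leading terms]\label{lem:rigid}
If $n<\nu(\pi)$, every deformation is equivalent to one congruent to $\pi$
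modulo $\hbar^{n+1}$. The bivector $\pi$ is rigid over $R$ if and only if
$\nu(\pi)=\infty$.
\end{lemma}
\begin{proof}
A leading term of order $i<\nu(\pi)$ has the form $-\hbar^i\cL_V\pi$, so
$\exp(\hbar^i\cL_V)$ removes it. Induction gives the first assertion. When
$\nu(\pi)=\infty$ these equivalences converge, and $\pi$ is rigid.

Conversely, suppose that~\eqref{eq:leading} equals $g\pi$, where
$g=\exp(\hbar^i\cL_V+O(\hbar^{i+1}))$. If $i<m$, the coefficient of $\hbar^i$
gives $\cL_V\pi=0$, and we may replace $g$ by $g\exp(-\hbar^i\cL_V)$. We can
therefore take $i=m$. Then $\beta=\cL_V\pi$ is exact, a contradiction.
\end{proof}

\section{A product to which every unfolding lifts}\label{sec:product}

We now construct a star product $\star_\pi$ that depends on no choice of
unfolding and admits a lift of each of them. Subsection~\ref{sec:bundles}
treats vector bundles, where an explicit formula is available.
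Subsection~\ref{sec:jets} uses jets to classify the star products on a general
family. In Subsection~\ref{sec:descent} we lift an unfolding on the bundle of
jets and descend the result to $A$.

\subsection{Transport on vector bundles}\label{sec:bundles}

Write $\Tp(A/R)$ for relative polyvector fields and $\Dp(A/R)$ for relative
polydifferential operators that vanish when an argument is $1$. Both are
graded by arity minus one. The second is a differential graded Lie algebra for
the Gerstenhaber bracket and the differential $[\mult,-]$, where $\mult$ is the
commutative product. The Hochschild--Kostant--Rosenberg (HKR) map identifies
its cohomology with $\Tp(A/R)$, and sends $\pi$ to $\frac12\{-,-\}$. We use the
induced sign convention for the Schouten bracket, so that $[\pi,f]=X_f$ and
$[\star,f]=[f,-]_\star$ for a function $f$.

\begin{theorem}[Kontsevich]\label{thm:kontsevich}
For polynomials or formal power series in $d$ variables there is an $L_\infty$
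quasi-isomorphism $U=(U_n)_{n\ge1}$ from $\Tp$ to $\Dp$. It is given by
$GL_d$-equivariant polydifferential formulas with constant coefficients, and
$U_1$ is the HKR map. For $n\ge2$,
\begin{itemize}
\item[(K1)] $U_n$ vanishes when all its arguments are vector fields;
\item[(K2)] $U_n$ vanishes when one argument is a linear vector field.
\end{itemize}
\end{theorem}

This is proved in \cite[Sections~6 and~7]{Kon}; see also
\cite[Theorem~1]{Dolgushev}. For any $L_\infty$ morphism $F$ put
$F_*(\gamma)=\sum_{n\ge1}F_n(\gamma,\dots,\gamma)/n!$. When it converges, this
series carries Maurer--Cartan elements to Maurer--Cartan elements.

Let $E$ be a finite projective $R$-module and let $\cO$ be $\Sym_RE$ or its
completion along the zero section. In the completed case all operators are
taken to be continuous. By equivariance, $U$ defines an $R$-multilinear
morphism from $\Tp(\cO/R)$ to $\Dp(\cO/R)$, which we extend multilinearly over
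$\Omega_R^\bullet$. Choose a linear connection $\nabla$ on $E$, and consider
the equation
\begin{equation}\label{eq:mc}
 F_\nabla+d_\nabla\gamma+\tfrac12[\gamma,\gamma]=0 .
\end{equation}
We apply it to elements of total degree one of the two forms
\begin{equation}\label{eq:elements}
 \gamma=\hbar\pi+(H-\nabla)-\hbar^{-1}C,\qquad
 \Gamma=\star+(D-\nabla)-\hbar^{-1}C_\hbar .
\end{equation}
For $\gamma$, its components of form degree $0,1,2,3$ are the Jacobi identity,
the invariance of $\pi$ under $H$, and the two equations~\eqref{eq:classical}.
For $\Gamma$ they are associativity and the three
equations~\eqref{eq:quantum}. The next statement is \v Severa's
argument~\cite{Severa}, adapted to a bundle and to a connection with
nontrivial classical limit.

\begin{proposition}[Lifts to the Kontsevich product]\label{prop:bundle}
Let $(H,C)$ be an unfolding of $(\cO,\pi)$, with associated element $\gamma$.
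Then $\Gamma=\mult+U_*(\gamma)$ defines a lift of $(H,C)$ to the product
$\star_{\mathrm K}=\mult+U_*(\hbar\pi)$.
\end{proposition}
\begin{proof}
A nonzero term of $U_*(\gamma)$ has at most $\dim S$ arguments of positive form
degree. The others equal $\hbar\pi$, so the series converges. In a local frame
write $\nabla=d+\ell$, where $\ell$ is a one-form of linear vector fields.
Equation~\eqref{eq:mc} says that $\ell+\gamma$ is a Maurer--Cartan element for
$d$. Since the $U_n$ commute with $d$, the element $U_*(\ell+\gamma)$ is
Maurer--Cartan for $d+[\mult,-]$. By~(K2) it equals $\ell+U_*(\gamma)$. Hence
$\Gamma$ satisfies~\eqref{eq:mc}.

The component of $\Gamma$ in form degree $p$ has arity $2-p$, so it vanishes
for $p>2$. In degree zero it is $\star_{\mathrm K}$. In degree one each term
contains one argument $H-\nabla$, and the sum is $H-\nabla+O(\hbar)$. In degree
two each term contains one argument $-\hbar^{-1}C$ or two arguments $H-\nabla$,
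and the sum is $-\hbar^{-1}C+O(1)$. Thus $\Gamma$ has the
form~\eqref{eq:elements} with the required classical limits.
\end{proof}

\subsection{Jets and the classification of products}\label{sec:jets}

Let $\cJ$ be the completion of $A\otimes_RA$ along the ideal $I$ of the
diagonal. We view it as an $A$-algebra through the first factor and put
$j(a)=1\otimes a$. Since $I/I^2=\Omega^1_{A/R}$ is projective, smoothness
allows us to fix an isomorphism of $\cJ$ with the completion of
$\Sym_A\Omega^1_{A/R}$. Subsection~\ref{sec:bundles} then applies with $A$ in
place of $R$. Fix a linear connection $\nabla$ on $\Omega^1_{A/R}$ along all of
$\Der A$, and put
\[
 \cT=\Tp(\cJ/A),\qquad \cD=\Dp(\cJ/A).
\]
Extension of scalars gives Lie algebra maps $j:\Tp(A/R)\to\cT$ and
$j:\Dp(A/R)\to\cD$.

A relative field $v\in\Der_RA$ acts on $\cJ$ by $\nabla^G_v=v\otimes1$. This is
the flat \emph{Grothendieck connection}. It acts on $\cT$ and $\cD$ by
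commutators, and we write $d^G$ for the resulting $R$-linear differential on
relative forms.

\begin{lemma}[Resolution by jets]\label{lem:jets}
With the differential $d^G$, the complexes of relative forms with values in
$\cJ$, $\cT$ and $\cD$ are resolutions, through $j$, of $A$, $\Tp(A/R)$ and
$\Dp(A/R)$.
\end{lemma}
\begin{proof}
The operators of fixed arity and bounded order on $A$ form a finite projective
$A$-module $N$, and the corresponding operators on $\cJ$ form
$\cJ\otimes_{j,A}N$. The same holds for polyvector fields and for $N=A$. Filter
$\Omega^p_{A/R}\otimes_A\cJ\otimes_{j,A}N$ by $p$ plus the order of vanishing
along $I$. The associated graded complex is the polynomial de~Rham complex
$\Omega^\bullet_{A/R}\otimes\Sym\Omega^1_{A/R}\otimes N$. In characteristic zero
it resolves $N$. The filtration is complete, so the filtered complex resolves
$N$ too. Finally pass to the union over the order.
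\end{proof}

Let $\theta=\nabla^G-\nabla$, a relative one-form of vector fields on $\cJ$,
and define the finite sums
\[
 U^\theta_n(\alpha_1,\dots,\alpha_n)=\sum_{k\ge0}\frac1{k!}\,
 U_{n+k}(\theta,\dots,\theta,\alpha_1,\dots,\alpha_n).
\]
In a local frame, flatness makes $\ell+\theta$ a Maurer--Cartan element, and
$U_*$ fixes it by~(K1). Twisting $U$ by this element gives $U^\theta$, since
$\ell$ drops out by~(K2). We obtain $L_\infty$ morphisms
\begin{equation}\label{eq:zigzag}
 \Tp(A/R)\xrightarrow{\ j\ }\Omega^\bullet_{A/R}\otimes\cT
 \xrightarrow{\ U^\theta\ }\Omega^\bullet_{A/R}\otimes\cD
 \xleftarrow{\ j\ }\Dp(A/R),
\end{equation}
where the middle terms have differentials $d^G$ and $d^G+[\mult,-]$. The outer
maps are quasi-isomorphisms by Lemma~\ref{lem:jets}. Filter the middle terms by
form degree. On the first page of the spectral sequence $U^\theta_1$ is the HKR
isomorphism, and the second page is concentrated in form degree zero by
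Lemma~\ref{lem:jets}. Hence $U^\theta$ is a quasi-isomorphism,
and~\eqref{eq:zigzag} induces the HKR isomorphism on cohomology.

We use the following standard fact \cite[Section~4]{Kon},
\cite{YekutieliMC}. An $L_\infty$ quasi-isomorphism between differential graded
Lie algebras over $\CC$ has a homotopy inverse. The two induce mutually inverse
bijections on gauge classes of Maurer--Cartan elements with coefficients in
$\hbar\CC[[\hbar]]$. Composing~\eqref{eq:zigzag} with a homotopy inverse of its
last arrow gives a quasi-isomorphism $\cU$ from $\Tp(A/R)$ to $\Dp(A/R)$. For a
deformation $\pi_\hbar$, put
\[
 Q(\pi_\hbar)=\mult+\cU_*(\hbar\pi_\hbar),\qquad \star_\pi=Q(\pi),
\]
and let $\mu_\pi$ be the divided commutator of $\star_\pi$. By construction,
\begin{equation}\label{eq:gauge}
 U^\theta_*(\hbar\,j\pi)\ \text{ is gauge equivalent to }\ j(\star_\pi-\mult).
\end{equation}

\begin{proposition}[Classification of products]\label{prop:Q}
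The map $Q$ has the following properties.
\begin{enumerate}
\item It induces a bijection from equivalence classes of deformations of $\pi$
to equivalence classes of star products.
\item If $\pi_\hbar=\pi+\hbar^m\beta+O(\hbar^{m+1})$, then $Q(\pi_\hbar)$ agrees
with $\star_\pi$ modulo $\hbar^{m+1}$, and its divided commutator is
$\mu_\pi+\hbar^m\beta+O(\hbar^{m+1})$.
\item Every $V\in\Der_RA$ preserving $\pi$ is the reduction of an $R$-linear
derivation $\widehat V$ of $\star_\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a bivector $\beta$, the cocycle $\cU_1(\beta)$ differs from $\beta/2$ by a
Hochschild coboundary, which is symmetric. Hence
$\cU_1(\beta)(a,b)-\cU_1(\beta)(b,a)=\beta(a,b)$. It follows that the bijection
on gauge classes preserves the first-order bracket, which gives~(1). Since
\[
 Q(\pi_\hbar)-\star_\pi=\hbar^{m+1}\cU_1(\beta)+O(\hbar^{m+2}),
\]
it also gives~(2). For~(3), take
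$\widehat V=\sum_{n\ge0}\hbar^n\cU_{n+1}(V,\pi,\dots,\pi)/n!$. This is the image
of the cocycle $V$ under the linear part of $\cU$ twisted by $\hbar\pi$, so it
is a derivation of $\star_\pi$. There are no Hochschild coboundaries of arity
one, so its reduction $\cU_1(V)$ equals $V$.
\end{proof}

\subsection{Descent of the lift}\label{sec:descent}

\begin{theorem}[A common product for all unfoldings]\label{thm:common}
Every Hamiltonian unfolding of $(A,\pi)$ lifts to $\star_\pi$.
\end{theorem}
\begin{proof}
We first pull an unfolding $(H,C)$ back to the family $\cJ$ over $\Spec A$. For
$v\in\Der A$ write $v|_R=\sum a_i\xi_i\in A\otimes_RT$, and set
\[
 \widetilde H_v=v\otimes1+\sum a_i\otimes H_{\xi_i}.
\]
This derivation respects the relation $r\otimes1=1\otimes r$ and extends to
$\cJ$. Define $\widetilde C$ by pulling the form $C$ back to $\Spec A$ and
applying $j$ to its coefficients. Then $(\widetilde H,\widetilde C)$ is an
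unfolding of $(\cJ,j\pi)$. Indeed, the equations are $A$-multilinear, so it
suffices to test them on fields $v$ lying over some $\xi\in T$. For such fields
$\widetilde H_v=v\otimes1+1\otimes H_\xi$, and they reduce to the equations for
$(H,C)$. For relative $v$ we have $\widetilde H_v=\nabla^G_v$ and
$\widetilde C(v,-)=0$.

Proposition~\ref{prop:bundle} gives a solution $\Gamma$ of~\eqref{eq:mc} that
lifts $(\widetilde H,\widetilde C)$. By~(K1), its restriction to relative forms
is $\mult+\theta+U^\theta_*(\hbar\,j\pi)$. By~\eqref{eq:gauge}, a gauge
transformation $\exp g$ carries this restriction to $j\star_\pi+\theta$. Here
$g$ is divisible by $\hbar$ and is the sum of an operator of arity one and a
relative one-form with values in $\cJ[[\hbar]]$. Extend the one-form to all of
$\Der A$, keeping it divisible by $\hbar$, and apply $\exp g$ to $\Gamma$. This
preserves~\eqref{eq:mc}. It changes the components of form degree one and two
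by $O(\hbar)$ and $O(1)$ respectively, so it preserves the classical limits. We
now have a lift $(\widetilde D,\widetilde C_\hbar)$ of
$(\widetilde H,\widetilde C)$ to $j\star_\pi$ with
\begin{equation}\label{eq:relative}
 \widetilde D_v=\nabla^G_v,\qquad \widetilde C_\hbar(v,w)=0
 \qquad(v,w\in\Der_RA).
\end{equation}

Next we remove the mixed part of the curving. Write $\hat\xi$ for $H_\xi$
viewed as a vector field on $\Spec A$. These fields span a complement to
$\Der_RA$, and $[v,\hat\xi]$ is relative whenever $v$ is. Put
$\kappa_\xi(v)=\widetilde C_\hbar(v,\hat\xi)$. This relative one-form is
divisible by $\hbar$ and depends $R$-linearly on $\xi$.
By~\eqref{eq:relative}, the Bianchi equation on $(v,w,\hat\xi)$ reads
$d^G\kappa_\xi=0$. Lemma~\ref{lem:jets} and projectivity of $T$ give
$b_\xi\in\hbar\cJ[[\hbar]]$, depending $R$-linearly on $\xi$, with
$d^Gb_\xi=-\kappa_\xi$. Let $b$ be the one-form that vanishes on relative fields
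and has $b(\hat\xi)=b_\xi$. The change of splitting~\eqref{eq:splitting}
preserves~\eqref{eq:relative} and adds $d^Gb_\xi$ to $\kappa_\xi$. We may
therefore assume that
\begin{equation}\label{eq:basic}
 \widetilde C_\hbar(v,-)=0\qquad(v\in\Der_RA).
\end{equation}

The curvature equation on $(v,\hat\xi)$ now gives
$[\nabla^G_v,\widetilde D_{\hat\xi}]=\nabla^G_{[v,\hat\xi]}$. Thus
$\widetilde D_{\hat\xi}$ preserves the flat sections, which are $j(A)[[\hbar]]$
by Lemma~\ref{lem:jets}. The Bianchi equation on $(v,\hat\xi,\hat\eta)$ says that
$\widetilde C_\hbar(\hat\xi,\hat\eta)$ is flat. We can consequently define $D$
and $C_\hbar$ by
\[
 j(D_\xi a)=\widetilde D_{\hat\xi}(ja),\qquad
 j\bigl(C_\hbar(\xi,\eta)\bigr)=\widetilde C_\hbar(\hat\xi,\hat\eta).
\]
Each $D_\xi$ is a derivation of $\star_\pi$ over $\xi$, and the classical limits
are $H$ and $C$. The field $[\hat\xi,\hat\eta]-\widehat{[\xi,\eta]}$ is relative,
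so by~\eqref{eq:relative} and~\eqref{eq:basic} it contributes nothing to the
curvature on flat sections or to the Bianchi equation. These two equations
therefore descend to $(D,C_\hbar)$.
\end{proof}

\section{The rigidity criterion}\label{sec:criterion}

On a rigid family every product is equivalent to $\star_\pi$, so
Theorem~\ref{thm:common} provides all the lifts. For the converse we replace
$\hbar$ by $f\hbar$ in a nontrivial deformation, with $f$ a function on the
base. Subsection~\ref{sec:obstructed} shows that a suitable $f$ obstructs all
transport at once, and Subsection~\ref{sec:maintheorem} draws the conclusions.
Throughout this section $\dim S>0$.

\subsection{A product without transport}\label{sec:obstructed}

The module $H^2_\pi(A/R)$ need not be finitely generated and may have torsion.
The following lemma allows for both possibilities.

\begin{lemma}[A section that is never flat]\label{lem:nonflat}
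Let $M$ be an $R$-module of at most countable dimension over $\CC$, let
$0\ne w\in M$, and let $m\ge1$. There are $f\in R$ and $\xi\in T$ such that
$L(f^mw)\ne0$ for every additive map $L:M\to M$ satisfying~\eqref{eq:leibniz}.
\end{lemma}
\begin{proof}
Suppose first that the annihilator $\mathfrak n$ of $w$ is nonzero. Choose a
closed point $p$ of its zero set, and a nonzero $g\in\mathfrak n$ with least
order of vanishing at $p$. Some $\xi\in T$ lowers this order, so
$\xi(g)\notin\mathfrak n$. If $L(w)=0$, then $0=L(gw)=\xi(g)w$, a contradiction.
Thus $f=1$ works.

Otherwise let $K$ be the fraction field of $R$, and choose a $K$-linear map
$\lambda:M\otimes_RK\to K$ with $\lambda(w)=1$. The space $\lambda(M)$ is spanned
by countably many rational functions. As $\CC$ is uncountable, they are all
regular at some closed point $p$. Choose $f$ and $\xi$ with $f(p)=0$ and
$\xi(f)(p)\ne0$. Then
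\[
 \lambda\bigl(L(f^mw)\bigr)=f^{m-1}\bigl(m\,\xi(f)+f\,\lambda(Lw)\bigr),
\]
and the factor in parentheses does not vanish at $p$.
\end{proof}

\begin{proposition}[Failure at a given order]\label{prop:failure}
Suppose that the family has an unfolding, and let $m\in\Sigma(\pi)$. There are a
star product $\star$, congruent to $\star_\pi$ modulo $\hbar^{m+1}$, and a field
$\xi\in T$ such that no operator over $\xi$ is a derivation of $\star$ modulo
$\hbar^{m+2}$.
\end{proposition}
\begin{proof}
Take a deformation~\eqref{eq:leading}, and choose $f$ and $\xi$ by applying
Lemma~\ref{lem:nonflat} to $[\beta]\in H^2_\pi(A/R)$. The Schouten bracket is
$R$-bilinear, so substituting $f\hbar$ for $\hbar$ gives another deformation
$\pi_{f\hbar}$. Put $\star=Q(\pi_{f\hbar})$. By Proposition~\ref{prop:Q}(2), it
agrees with $\star_\pi$ modulo $\hbar^{m+1}$, and
\begin{equation}\label{eq:mu}
 \mu=\mu_\pi+\hbar^mf^m\beta+O(\hbar^{m+1}).
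\end{equation}

Suppose that $D$ is an operator over $\xi$ and a derivation of $\star$ modulo
$\hbar^{m+2}$. Its reduction $Y$ lies over $\xi$ and preserves $\pi$. For an
unfolding $(H,C)$, the difference $Y-H_\xi$ is a relative field preserving
$\pi$. Theorem~\ref{thm:common} and Proposition~\ref{prop:Q}(3) therefore give a
derivation $D^0$ of $\star_\pi$ over $\xi$ that reduces to $Y$.

The difference $D-D^0$ is $R$-linear and is a derivation of $\star_\pi$ modulo
$\hbar^{m+1}$. Write it as $\hbar^iW+O(\hbar^{i+1})$ with $1\le i\le m$. Then
$W\in\Der_RA$. If $i<m$, the Leibniz rule holds to one further order and shows
that $W$ preserves $\pi$. Replacing $D^0$ by $D^0+\hbar^i\widehat W$ then raises
$i$. We may thus assume that
\[
 D=D^0+\hbar^mW+O(\hbar^{m+1}),\qquad W\in\Der_RA .
\]
Now $D$ is a derivation of $\mu$ modulo $\hbar^{m+1}$, and $D^0$ is a derivation
of $\mu_\pi$. Subtracting the two identities and using~\eqref{eq:mu}, we find at
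order $\hbar^m$ that
\[
 \cL_Y(f^m\beta)+\cL_W\pi=0.
\]
Hence $\cL_Y$ annihilates $f^m[\beta]$, contrary to the choice of $f$ and $\xi$.
\end{proof}

\subsection{Lifting to all products}\label{sec:maintheorem}

\begin{theorem}[The rigidity criterion]\label{thm:main}
Let $(A,\pi)$ be a smooth affine Poisson family over a smooth connected affine
complex variety $\Spec R$ of positive dimension, and let $(H,C)$ be a
Hamiltonian unfolding. The following are equivalent.
\begin{enumerate}
\item[(a)] The unfolding $(H,C)$ lifts to every star product.
\item[(b)] Every star product has a derivation over each $\xi\in T$.
\item[(c)] All star products are equivalent.
\item[(d)] The bivector $\pi$ is rigid over $R$.
\end{enumerate}
Moreover, $(H,C)$ lifts through order $n$ to every star product if and only if
$n<\nu(\pi)$. For each $m\in\Sigma(\pi)$ there is one star product to which
every unfolding lifts through order $m-1$ and none lifts through order $m$.
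\end{theorem}
\begin{proof}
Conditions (c) and (d) are equivalent by Proposition~\ref{prop:Q}(1).
Theorem~\ref{thm:common} shows that (c) implies (a), and (a) contains (b). If
(b) holds, Proposition~\ref{prop:failure} shows that $\Sigma(\pi)$ is empty.
Lemma~\ref{lem:rigid} then gives (d).

For the assertions at finite order, let $\star$ be congruent to $\star_\pi$
modulo $\hbar^{n+2}$. The divided commutators agree modulo $\hbar^{n+1}$, so a
lift to $\star_\pi$ is a lift to $\star$ through order $n$. When $n<\nu(\pi)$,
Lemma~\ref{lem:rigid} and Proposition~\ref{prop:Q} show that every product is
equivalent to such a $\star$. When $m\in\Sigma(\pi)$, the product of
Proposition~\ref{prop:failure} satisfies the congruence with $n=m-1$. A lift
through order $m$ would contain a derivation over $\xi$ modulo $\hbar^{m+2}$,
which that proposition excludes. Taking $m=\nu(\pi)$ excludes every
$n\ge\nu(\pi)$.
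\end{proof}

When deformations are unobstructed, the criterion becomes cohomological.

\begin{corollary}[The second Poisson cohomology]\label{cor:cohomology}
If $H^2_\pi(A/R)=0$, every unfolding lifts to every star product. Suppose
instead that $H^2_\pi(A/R)\ne0$, and that the fibres are symplectic, or have
dimension two, or that $H^3_\pi(A/R)=0$. Then $\Sigma(\pi)$ contains every
$m\ge1$, so no unfolding lifts to all star products.
\end{corollary}
\begin{proof}
In the first case $\Sigma(\pi)$ is empty. For symplectic fibres with relative
form $\omega$, the group $H^2_\pi(A/R)$ is the relative de~Rham group
$H^2_{\mathrm{dR}}(A/R)$. We invert $\omega+\hbar^m\eta$, where $\eta$ is closed
and not exact. In dimension two, $\pi+\hbar^m\beta$ is Poisson for every $\beta$.
If $H^3_\pi(A/R)=0$, the obstructions to completing $\pi+\hbar^m\beta$ to a
deformation vanish for every cocycle $\beta$.
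\end{proof}

The first assertion places no condition on the cohomology of the base, on the
Casimirs, or on $H^1_\pi(A/R)$. All three enter the obstruction group whose
vanishing is assumed in \cite[Corollary~4.15]{CN}.

\section{Lie algebra bundles}\label{sec:lie}

Let $\fg$ be a finite projective $R$-module with an $R$-bilinear Lie bracket,
and give $A=\Sym_R\fg$ its linear Poisson structure $\pi$. We first lift
unfoldings to the enveloping algebra, and then compare rigidity over $R$ with
rigidity of the fibre.

\subsection{The PBW product}

Let $U_\hbar(\fg)$ be the $\hbar$-adically completed enveloping algebra with
relations $xy-yx=\hbar[x,y]$. Symmetrisation identifies it with $A[[\hbar]]$ as
an $R[[\hbar]]$-module \cite[Theorem~3.1]{Rinehart} and defines the PBW product.

\begin{theorem}[Lifts to the enveloping algebra]\label{thm:pbw}
For any Lie algebra bundle $\fg$, every Hamiltonian unfolding on $\fg^*$ lifts
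to the PBW product.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:bundle}, the unfolding lifts to $\star_{\mathrm K}$. For
a linear Poisson structure one has $[x,y]_{\star_{\mathrm K}}=\hbar[x,y]$ for
$x,y\in\fg$ \cite[Lemma~3]{Dito}. The proof of this identity is a count of
graphs and is valid with coefficients in $R$. It gives an $R[[\hbar]]$-algebra
map from $U_\hbar(\fg)$ to $(A[[\hbar]],\star_{\mathrm K})$. After
symmetrisation this map is the identity modulo $\hbar$. It is therefore an
isomorphism, and its inverse transports the lift.
\end{proof}

\subsection{The criterion in terms of the fibre}

Assume now, as in~\cite{CN}, that
$\fg\otimes_RR'\simeq\fg_*\otimes_\CC R'$ for a faithfully flat \'etale
$R$-algebra $R'$ and a complex Lie algebra $\fg_*$. We make no assumption on
$\fg_*$. Let $\pi_*$ be the linear Poisson structure on $\Sym\fg_*$, whose
cohomology is $H^\bullet(\fg_*,\Sym\fg_*)$. Call $\fg_*$ \emph{Poisson rigid} if
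$\pi_*$ is rigid over $\CC$. This property is studied in~\cite{BMP} in
connection with deformations of enveloping algebras.

\begin{lemma}[Orders of deformation of a bundle]\label{lem:orders}
One has $\Sigma(\pi)\subseteq\Sigma(\pi_*)$, with equality if $\fg$ is trivial
over a nonempty Zariski open set. If $H^2(\fg_*,\CC)\ne0$, then $\Sigma(\pi)$
contains every $m\ge1$.
\end{lemma}
\begin{proof}
Flat base change gives
\[
 H^2_\pi(A/R)\otimes_RR'\simeq H^2(\fg_*,\Sym\fg_*)\otimes_\CC R',
\]
compatibly with polynomial degree. The leading class of a
deformation~\eqref{eq:leading} stays nonzero over $R'$ by faithful flatness. As
$R'$ is reduced, it is nonzero at some closed point. Specialising the
deformation at that point shows that $m\in\Sigma(\pi_*)$.

Suppose that $\fg$ is trivial over $R_f$, with $f\ne0$. Take a deformation
$\pi_*+\sum_{n\ge m}\sum_{d\ge0}\hbar^n\beta_{n,d}$ with nonzero class in order
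$m$, where $\beta_{n,d}$ has coefficients of polynomial degree $d$. Choose $N$
such that $f^N$ carries a basis of $\fg_*$ into $\fg$ and its dual basis into
$\fg^\vee$. Then $f^{N(d+2)}\beta_{n,d}$ is defined over $R$. Put
\[
 \pi_\hbar=\pi+\sum_{n,d}\hbar^nf^{\,3Nn+N(d-1)}\beta_{n,d}.
\]
The exponent is at least $N(d+2)$, so this series is defined over $R$. Both $n$
and $d-1$ are additive under the Schouten bracket, and both vanish for $\pi$.
Hence $\pi_\hbar$ is Poisson. Each homogeneous part of its leading class has
been multiplied by a unit of $R_f$, so that class is nonzero.

Finally, if $H^2(\fg_*,\CC)\ne0$, base change in polynomial degree zero gives a
nonexact cocycle $c\in\wedge^2_R\fg^\vee$. As a bivector it has constant
coefficients, so $[c,c]=0$ and $\pi+\hbar^mc$ is a deformation.
\end{proof}

\begin{theorem}[The criterion for Lie algebra bundles]\label{thm:lie}
Let $\dim S>0$, and let $(H,C)$ be an unfolding on $\fg^*$.
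\begin{enumerate}
\item If $\fg_*$ is Poisson rigid, then $(H,C)$ lifts to every star product. The
converse holds if $\fg$ is trivial over a nonempty Zariski open set.
\item The Lie algebra $\fg_*$ is Poisson rigid if and only if, for every \'etale
map $S'\to S$ with $S'$ connected and affine, the pullback of $(H,C)$ lifts to
every star product over $S'$.
\item Suppose that $H^2(\fg_*,\CC)\ne0$, which holds whenever
$\dim\fg_*/[\fg_*,\fg_*]\ge2$. For every $m\ge1$ there is a star product to which
all unfoldings lift through order $m-1$ and none lifts through order $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas~\ref{lem:rigid} and~\ref{lem:orders} and
Theorem~\ref{thm:main}. For (2), apply (1) to the pullbacks, one of which is
trivial.

For (3) it remains to check the stated sufficient condition. Let $\fg^\infty$ be
the last term of the lower central series of $\fg_*$. If the abelianisation has
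dimension at least two, so does the nilpotent algebra $\fg_*/\fg^\infty$. A
nilpotent Lie algebra of dimension at least two has nonzero second cohomology
with trivial coefficients~\cite{Dixmier}. Since
$[\fg_*,\fg^\infty]=\fg^\infty$, the five-term exact sequence embeds this group
in $H^2(\fg_*,\CC)$.
\end{proof}

\begin{remark}[Reductive and nonreductive fibres]
For $\fg_*=\mathfrak s\oplus\mathfrak z$ reductive, Whitehead's lemmas and the
K\"unneth formula give
\[
 H^2(\fg_*,\Sym\fg_*)\simeq(\Sym\mathfrak s)^{\mathfrak s}\otimes
 \wedge^2\mathfrak z^\vee\otimes\Sym\mathfrak z .
\]
Part (1) therefore applies when $\dim\mathfrak z\le1$, and part (3) applies
otherwise. This recovers \cite[Theorem~3.9 and Corollary~3.10]{CN}. The group
$H^2(\fg_*,\Sym\fg_*)$ also vanishes for
$\fg_*=\mathfrak s\oplus(\mathfrak{gl}_n\ltimes\CC^n)$ with $\mathfrak s$
semisimple \cite[Section~3]{BMP}. Every unfolding on a bundle with one of these
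fibres thus lifts to every product. On the other hand, part (3) applies to
every nilpotent fibre of dimension at least two.
\end{remark}

\section{Rigidity of the family and rigidity of its fibres}\label{sec:examples}

Condition (d) of Theorem~\ref{thm:main} concerns the whole family. We show that
it neither implies nor follows from rigidity of the fibres. The second example
also shows that the converse of the first assertion of
Corollary~\ref{cor:cohomology} is false in general.

\subsection{Rigid fibres and an obstructed product}

\begin{example}[Cotangent bundles of the slices of $SL_2$]
Let $R=\CC[t]$, and let $t:SL_2\to S$ be a matrix entry. This map is smooth and
surjective. Its fibre is $\mathbb A^2$ for $t\ne0$ and
$\mathbb G_m\times\mathbb A^1$ for $t=0$. Let $\Spec A$ be the relative cotangent
bundle, with its canonical bracket. Every closed fibre is symplectic and has
zero second de~Rham cohomology, so it is rigid. A vector field on $SL_2$ over
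$\partial_t$ induces a Poisson connection $H$. As $S$ is a curve, $(H,0)$ is an
unfolding.

Write an invariant volume form on $SL_2$ as $dt\wedge\eta$, where $\eta$ is a
relative two-form. If $\eta$ had a relative primitive $\alpha$, the volume form
would equal $-d(dt\wedge\alpha)$. It generates $H^3_{\mathrm{dR}}(SL_2)$, so this
is impossible. Restriction to the zero section now shows that the pullback of
$\eta$ is nonzero in $H^2_{\mathrm{dR}}(A/R)$. By Corollary~\ref{cor:cohomology}
and Theorem~\ref{thm:main}, some star product admits no lift of any unfolding.
\end{example}

\subsection{Rigidity produced by monodromy}

Richardson found rigid Lie algebras with nonzero second adjoint
cohomology~\cite{Richardson}. We obtain a related effect from monodromy. We
build a Poisson variety whose obstruction equation is a conic, and twist it so
that the conic has no points over the base.

Let $SL_2\times SL_2$ act on $V=\CC^2\otimes\CC^2$, and let $\fa$ and $\fb$ be the
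Lie algebras of the two factors. Let $\Lambda$ be the binary tetrahedral
subgroup of the second factor. It acts irreducibly on $\fb$. Put
$P=\mathbb P(V)$. The idempotents of rank one in $\operatorname{End}V$ form an
affine variety $Y_0$. Sending an idempotent to its image makes $Y_0$ a Zariski
locally trivial $\mathbb A^3$-bundle over $P$; this is Jouanolou's device.

Let $\Lambda$ act on $Y=Y_0\times SL_2$ by conjugation on $Y_0$ and by
translation on $SL_2$. This action is free. The first factor of
$SL_2\times SL_2$ acts on $Y_0$ through $PGL_2$ and commutes with $\Lambda$. Give
the relative cotangent bundle
\[
 q:X_0=T^*(Y/P)\longrightarrow P
\]
its canonical Poisson structure $\pi$, whose symplectic leaves are the fibres of
$q$. Then $X=X_0/\Lambda$ is a smooth affine Poisson variety with an action of
$PGL_2$. An element $r\in\wedge^k\fa$ induces polyvector fields $r_X$ on $X$ and
$r_P$ on $P$, and $r_X$ is a $d_\pi$-cocycle.

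\begin{lemma}[Cohomology of the fibre]\label{lem:fibre}
The map $r\mapsto[r_X]$ from $\wedge^k\fa$ to $H^k_\pi(X)$ is bijective for $k=2$
and injective for $k=3$.
\end{lemma}
\begin{proof}
The Poisson complex of $X$ is the $\Lambda$-invariant part of that of $X_0$. An
exact polyvector field on $X_0$ vanishes on local functions pulled back from
$P$, because these are Casimirs. Hence $r_P=0$ if $r_X$ is exact. The group
$PGL_2$ acts freely on the open subset of $P$ formed by invertible matrices, so
$r_P=0$ implies $r=0$. This proves injectivity.

Filter polyvector fields on $X_0$ by the number $l$ of factors transverse to the
fibres of $q$. The symplectic form identifies the $l$-th graded complex with the
global sections of the relative de~Rham complex
$\Omega^\bullet_{X_0/P}\otimes q^*\wedge^lT_P$, shifted by $l$. The map $q$ is
locally trivial with fibre $T^*(\mathbb A^3\times SL_2)$, which is connected and
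has no de~Rham cohomology in degrees one and two. Since $X_0$ and $q$ are affine,
the cohomology of the graded complex in form degree $i\le2$ is therefore
$H^i(P,\wedge^lT_P)$. Now $H^2(P,\cO_P)=H^1(P,T_P)=0$, so $H^2_\pi(X_0)$ embeds
equivariantly in $H^0(P,\wedge^2T_P)$.

The Euler sequence gives
\[
 H^0(P,\wedge^2T_P)\simeq(\wedge^2V\otimes\Sym^2V^\vee)/\mathfrak{sl}(V).
\]
As representations of $SL_2\times SL_2$,
\[
 \wedge^2V=\fa\oplus\fb,\qquad
 \Sym^2V^\vee=\CC\oplus(\fa\otimes\fb),\qquad
 \mathfrak{sl}(V)=\fa\oplus\fb\oplus(\fa\otimes\fb).
\]
We have $\fb^\Lambda=0$ and $\dim(\fb\otimes\fb)^\Lambda=1$. The
$\Lambda$-invariants in the quotient thus have dimension $6-3=3$, which is the
dimension of $\wedge^2\fa$.
\end{proof}

Choose a basis $e_1,e_2,e_3$ of $\fa\simeq\mathfrak{so}_3$ with $[e_1,e_2]=e_3$
cyclically. For $r=x_1\,e_2\wedge e_3+x_2\,e_3\wedge e_1+x_3\,e_1\wedge e_2$, the
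Schouten square is
\begin{equation}\label{eq:conic}
 [r,r]=\pm2\,(x_1^2+x_2^2+x_3^2)\,e_1\wedge e_2\wedge e_3 .
\end{equation}
Let $(\epsilon,\delta)\in G=\{\pm1\}^2$ act on $X$ through
$\operatorname{diag}(\epsilon,\delta,\epsilon\delta)\in SO_3\simeq PGL_2$. Let it
act on $R'=\CC[s^{\pm1},t^{\pm1}]$ by $(s,t)\mapsto(\epsilon s,\delta t)$. Put
\[
 R=(R')^G=\CC[s^{\pm2},t^{\pm2}],\qquad A=(R'\otimes\cO(X))^G .
\]
This smooth Poisson family becomes constant over the finite \'etale extension
$R'$. Differentiation in the first factor is a flat Poisson connection $H$, so
$(H,0)$ is an unfolding.

\begin{proposition}[Lifts forced by monodromy]\label{prop:monodromy}
Every closed fibre of this family is isomorphic to $X$ and is not rigid, and
$H^2_\pi(A/R)$ is free of rank three. Nevertheless every unfolding lifts to every
star product. After base change to $R'$, no unfolding has this property.
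\end{proposition}
\begin{proof}
Choose $r\ne0$ on the conic $[r,r]=0$. By Lemma~\ref{lem:fibre},
$\pi+\hbar r_X$ is a deformation with nonzero leading class, both on $X$ and on
the constant family over $R'$. This proves the assertions about the fibres and,
by Theorem~\ref{thm:main}, about $R'$.

The same lemma gives $H^2_\pi(A/R)=(R'\otimes\wedge^2\fa)^G$. Its elements are
the bivectors $r$ with
\[
 (x_1,x_2,x_3)=(sy_1,\ ty_2,\ sty_3),\qquad y_1,y_2,y_3\in R .
\]
Suppose that a deformation $\pi+\hbar^m\beta+O(\hbar^{m+1})$ over $R$ has leading
class $r$. The coefficient of $\hbar^{2m}$ in the Jacobi identity shows that
$[\beta,\beta]$ is exact. The Schouten bracket descends to cohomology, so
$[r,r]_X$ is exact over $R'$. Lemma~\ref{lem:fibre} and~\eqref{eq:conic} give
\[
 s^2y_1^2+t^2y_2^2+s^2t^2y_3^2=0 .
\]
When nonzero, the three summands have lexicographically leading monomials with
exponents $(2,0)$, $(0,2)$ and $(2,2)$ modulo $4$. These cannot cancel, so $r=0$.
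Thus $\Sigma(\pi)$ is empty, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}[Finite \'etale covers]
The obstruction to extending a given partial lift is detected on a finite
\'etale cover \cite[Proposition~4.18]{CN}. Proposition~\ref{prop:monodromy} shows
that the property of lifting to all products is not invariant under such covers,
because the cover can carry products that do not descend. By
Theorem~\ref{thm:lie}, a Lie algebra bundle could behave in this way only if it
is nontrivial on every nonempty Zariski open set and $H^2(\fg_*,\CC)=0$. We have
not decided whether such a bundle exists.
\end{remark}

\end{document}
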